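\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\DD}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\de}{\mathfrak d}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\Irr}{\operatorname{Irr}}
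\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gmod}{\mbox{-$\mathrm{gmod}$}}

\title[R-matrices, dualities and cluster monomials]
{R-matrices, Schur--Weyl dualities and cluster monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete Schur--Weyl dualities between
Khovanov-Lauda-Rouquier algebras and a quantum affine algebra of arbitrary
type: they are in bijection with an Artin braid group. Every root module and
every strong duality datum is part of a complete datum, and the simple modules
in the range of these dualities are characterized by poles of $R$-matrices.
We also show that a simple module in the category $\mathcal C_w$ of a symmetric
Khovanov-Lauda-Rouquier algebra is a cluster monomial if and only if its powers
are minimal for the degrees of the $R$-matrices with finitely many cluster
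variables.
\end{abstract}

\maketitle

\section*{Introduction}

Let $U_q'(\g)$ be a quantum affine algebra and let $\CC^0$ be its
Hernandez--Leclerc category. We write $\D$ for the right dual, and $\de(M,N)$
for the total order of the poles of the two normalized $R$-matrices between
simple modules $M$ and $N$. In \cite{KKK12,KKK18}, Kang, Kashiwara and Kim used
these poles to attach to a suitable family $\DD=\{L_i\}$ of simple modules a
Khovanov-Lauda-Rouquier algebra $R$ and a monoidal functor
$$\F_\DD\colon R\gmod\longrightarrow\CC^0 .$$
They showed that $\F_\DD$ is exact when $R$ is of type $A,D,E$. For the families
of fundamental modules given by Q-data, Fujita \cite{Fu} and Naoi \cite{Na}
obtained equivalences of categories from it.

In \cite{KKOP24}, Kashiwara, Kim, Oh and Park isolated conditions on the poles
under which $\F_\DD$ preserves simple modules. This led them to \emph{root
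modules}, and to \emph{strong} and \emph{complete} duality data. Each complete
datum gives a PBW parametrization of the simple modules of $\CC^0$, and such a
datum is the input of the monoidal categorifications in \cite{KKOP25}. They
constructed complete data by applying reflections to those coming from Q-data.

In this article we prove converses to these constructions. All complete data
have the same simply-laced type. Let $B$ be the Artin braid group of this type.
In every affine type, we show the following.
\begin{enumerate}[(a)]
\item A simple module $M$ lies in the range of $\F_\DD$ for some complete datum
$\DD$ if and only if $\de(\D^kM,M)=0$ for all $k\ge2$
(Corollary~\ref{cor:range}).
\item Every root module, and every strong duality datum, is part of a complete
datum (Theorem~\ref{thm:root}).
\item For any complete datum $\DD$, the reflections give a bijection
$b\mapsto\DD b$ from $B$ to the complete data, regarded as sets of modules
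(Theorem~\ref{thm:torsor}).
\end{enumerate}
Consequently, the monoidal autoequivalences of $\CC^0$ permute the simple
modules through a subgroup of the extension of $B$ by diagram automorphisms
(Corollary~\ref{cor:aut}). These results rest on a separation theorem
(Theorem~\ref{thm:sep}). They are monoidal counterparts of the classification
of spherical objects and semibricks in $2$-Calabi--Yau categories of Dynkin type
by Bapat--Deopurkar--Licata \cite{BDL} and Hara--Wemyss \cite{HW}. The idea of
reflecting along a maximal reduced word is taken from \cite{HW}. Their
arguments with morphisms are replaced here by Proposition~\ref{prop:key}.

We then turn to the cluster structures, whose construction was a stated aim of
\cite{KKK12}. By \cite{KKKO18}, the cluster monomials of the category
$\mathcal C_w\subset R\gmod$ are real simple modules. We determine which simple
modules they are: a simple module is a cluster monomial exactly when its powers
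are minimal for the degrees of the $R$-matrices with finitely many cluster
variables (Theorem~\ref{thm:simple}). This comes from a theorem on the dominance
order of Qin \cite{Qin17} for skew-symmetric cluster algebras with a
green-to-red sequence. A tropical point belongs to the $g$-vector fan if and
only if finitely many seeds cut its dominance region down to that point
(Theorem~\ref{thm:min}). Dominance regions in rank two were computed by Rupel
and Stella \cite{RS}. Our proof uses convexity and requires no assumption on
rank or growth.

We do not prove the conjecture of Hernandez and Leclerc \cite{HL10} that every
real simple module is a cluster monomial. For $\mathcal C_w$,
Theorem~\ref{thm:simple} shows that it is equivalent to the minimality of real
simple modules.

\section{Quantum affine algebras and duality data}

\subsection{$R$-matrices}

The base field is the algebraic closure of $\mathbb C(q)$. We follow the
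conventions of \cite{KKOP24}. In the first two sections, modules are objects of
$\CC^0$ unless stated otherwise. The trivial module is denoted by $\one$. The
right dual comes with morphisms $M\otimes\D M\to\one$ and
$\one\to\D M\otimes M$. We write $M\hc N$ for the head of $M\otimes N$. A simple
module $M$ is \emph{real} if $M\otimes M$ is simple.

For simple modules $M$ and $N$, let $d_{M,N}(z)$ be the denominator of the
normalized $R$-matrix. Then $\de(M,N)$ is the order of the zero of
$d_{M,N}(z)\,d_{N,M}(z^{-1})$ at $z=1$.

\begin{prop}[\cite{KKKO15,KKOP20}]\label{prop:R}
Let $L$, $M$, $N$ be simple modules, and let $S$ be a simple subquotient of
$M\otimes N$.
\begin{enumerate}[\rm(i)]
\item We have $\de(M,N)=\de(N,M)=\de(\D M,\D N)$. If this number is zero, then
$M\otimes N\simeq N\otimes M$.
\item We have $\de(S,L)\le\de(M,L)+\de(N,L)$.
\item Assume that $M$ or $N$ is real. Then $M\hc N$ is simple. The module
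$M\otimes N$ is simple if and only if $\de(M,N)=0$, and it has length two if
$\de(M,N)=1$.
\item If $X'\to X\otimes L$ and $L\otimes Y'\to Y$ are nonzero morphisms, then
the composition $X'\otimes Y'\to X\otimes L\otimes Y'\to X\otimes Y$ is nonzero.
\item The integer invariant $\La^\infty$ of \cite{KKOP20} satisfies
$\La^\infty(S,L)=\La^\infty(M,L)+\La^\infty(N,L)$ and
$\La^\infty(\D M,L)=-\La^\infty(M,L)$.
\end{enumerate}
\end{prop}

\subsection{Duality data}

We recall the notions introduced in \cite{KKOP24}.

\begin{definition}
A \emph{root module} is a real simple module $L$ such that $\de(L,\D^kL)$ is $1$
for $k=\pm1$ and $0$ otherwise. Let $\mathsf C=(c_{ij})_{i,j\in J}$ be a
simply-laced Cartan matrix of finite type. A family $\DD=\{L_i\}_{i\in J}$ of
root modules is a \emph{strong duality datum} if
$$\de(L_i,\D^kL_j)=-\delta_{k,0}\,c_{ij}\qquad(i\ne j,\ k\in\Z).$$
\end{definition}

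Let $R$ be the Khovanov-Lauda-Rouquier algebra of type $\mathsf C$, with
convolution product $\circ$ and one-dimensional modules $L(i)$. For a strong
datum, $\F_\DD$ is exact and monoidal, and it sends $L(i)$ to $L_i$. It maps the
simple $R$-modules, up to grade shift, injectively to simple modules. We denote
the set of their images by $\Irr^0(\DD)$. The datum is \emph{complete} if every
simple module of $\CC^0$ is the head of a product
\begin{equation}\label{eq:layers}
\cdots\otimes\D^2M_2\otimes\D M_1\otimes M_0\otimes\D^{-1}M_{-1}\otimes\cdots
\end{equation}
with $M_m\in\Irr^0(\DD)$, almost all trivial.

Complete data exist, and they all have the same type. From now on, $\mathsf C$
and $J$ refer to this type. The \emph{reflection} of a complete datum $\DD$ at
$i\in J$ is the family $\DD\sigma_i=\{L'_j\}_{j\in J}$ given by
\begin{equation}\label{eq:refl}
L'_j=\begin{cases}\D L_i&\text{if }j=i,\\ L_i\hc L_j&\text{if }c_{ij}=-1,\\
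L_j&\text{if }c_{ij}=0.\end{cases}
\end{equation}
Each reflection is a bijection of the set of complete data. The \emph{orbit} of
$\DD$ is its orbit under the reflections and their inverses.

\subsection{PBW theory}

Let $w_0$ be the longest element of the Weyl group of $\mathsf C$, and let
$(i_1,\dots,i_\ell)$ be a reduced word for it. Extend the word by
$i_{k+\ell}=i_k^*$, where $\alpha_{i^*}=-w_0\alpha_i$. For $1\le k\le\ell$, let
$S_k$ be the image under $\F_\DD$ of the cuspidal $R$-module corresponding to
the dual PBW vector of weight
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Define $S_k$ for all $k\in\Z$
by $S_{k+\ell}=\D S_k$.

Note that $S_k=L_i$ if $\beta_k=\alpha_i$. For any $i$, we can therefore choose
the word so that $S_1=L_i$, or so that $S_\ell=L_i$. For a finitely supported
sequence $\ba=(a_k)_{k\in\Z}$ of non-negative integers, set
$$P(\ba)=\cdots\otimes S_1^{\otimes a_1}\otimes S_0^{\otimes a_0}\otimes
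S_{-1}^{\otimes a_{-1}}\otimes\cdots.$$
We write $\be_k$ for the unit sequences.

\begin{theorem}[{\cite[\S\S5--6]{KKOP24}}]\label{thm:PBW}
Let $\DD$ be a complete datum.
\begin{enumerate}[\rm(i)]
\item We have $\de(\D^kS_a,S_b)=0$ for $a>b$ and $k\ge1$.
\item The head $V(\ba)$ of $P(\ba)$ is simple and occurs once among its
composition factors. It is also the socle of the product taken in the opposite
order.
\item The map $\ba\mapsto V(\ba)$ is a bijection onto the set of isomorphism
classes of simple modules. The set $\Irr^0(\DD)$ corresponds to the sequences
supported in $[1,\ell]$.
\item The sequence attached to $\DD\sigma_{i_1}$ and $(i_2,\dots,i_{\ell+1})$ is
$(S_{k+1})_{k\in\Z}$.
\end{enumerate}
\end{theorem}

By (ii), every nonzero quotient of $P(\ba)$ has head $V(\ba)$. Dualizing the
socle in (ii), we also obtain
\begin{equation}\label{eq:shift}
\D V(\ba)\simeq V\bigl((a_{k-\ell})_{k\in\Z}\bigr).
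\end{equation}

\section{The classification of duality data}

\subsection{Layers}

Let $\DD$ be a complete datum. By Theorem~\ref{thm:PBW} and \eqref{eq:shift},
every product \eqref{eq:layers} has a simple head $M$, and the modules $M_m$ are
determined by $M$. We call them the \emph{layers} of $M$. They do not depend on
a reduced word.

Let $\Irr^{\ge m}(\DD)$ be the set of simple modules whose layers in degrees
$<m$ are trivial, and define $\Irr^{\le m}(\DD)$ similarly. For any reduced
word, they consist of the $V(\ba)$ with $\ba$ supported in $k>m\ell$ and in
$k\le(m+1)\ell$, respectively. Theorem~\ref{thm:PBW}\,(i) and
Proposition~\ref{prop:R}\,(ii) give
\begin{equation}\label{eq:unmixed}
\de(\D^kM,N)=0\qquad
\bigl(k\ge1,\ M\in\Irr^{\ge0}(\DD),\ N\in\Irr^{\le-1}(\DD)\bigr).
\end{equation}

\begin{definition}
A module $M\in\Irr^{\ge0}(\DD)$ \emph{ends with} $i$ if $M\simeq M'\hc L_i$ for
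some $M'\in\Irr^{\ge0}(\DD)$. A module $N\in\Irr^{\le0}(\DD)$ \emph{begins with}
$i$ if $N\simeq L_i\hc N'$ for some $N'\in\Irr^{\le0}(\DD)$.
\end{definition}

\begin{lemma}\label{lem:ends}\hfill
\begin{enumerate}[\rm(i)]
\item The set $\Irr^{\ge0}(\DD\sigma_i)$ consists of the members of
$\Irr^{\ge0}(\DD)$ which do not end with $i$.
\item If $N\in\Irr^{\le0}(\DD)\setminus\Irr^{\le-1}(\DD)$, then $N$ begins with
some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose the word with $S_1=L_i$. For $\bb$ supported in $k\ge1$, we have
$V(\bb)\hc L_i\simeq V(\bb+\be_1)$. Hence $V(\ba)\in\Irr^{\ge0}(\DD)$ ends with
$i$ if and only if $a_1>0$. Now apply Theorem~\ref{thm:PBW}\,(iv).

(ii) We have $N\simeq\F_\DD(V)\hc N_-$, where $N_-\in\Irr^{\le-1}(\DD)$ and $V$
is a simple $R$-module of nonzero weight. By Frobenius reciprocity, $V$ is a
quotient of $L(i)\circ V'$ for some $i$ and some simple $V'$. Choose the word
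with $S_\ell=L_i$ and write $\F_\DD(V')\hc N_-=V(\bb)$. Then $N$ is a quotient
of $L_i\otimes\F_\DD(V')\otimes N_-$, and hence of $P(\bb+\be_\ell)$. Therefore
$N\simeq L_i\hc V(\bb)$.
\end{proof}

The next proposition produces a pole of an $R$-matrix from a common letter. It
does not require $M$ or $N$ to be real.

\begin{prop}\label{prop:key}
Let $M=M'\hc L_i$ and $N=L_i\hc N'$, where $M'\in\Irr^{\ge0}(\DD)$ and
$N'\in\Irr^{\le0}(\DD)$. Then
$$H=\D M\hc N\quad\text{and}\quad H'=\D M'\hc N'$$
are non-isomorphic composition factors of $\D M\otimes N$, and we have
$\de(\D M,N)>0$.
\end{prop}

\begin{proof}
The modules $\D M,\D M'$ belong to $\Irr^{\ge1}(\DD)$, and $N,N'$ belong to
$\Irr^{\le0}(\DD)$. Hence $H$ and $H'$ are simple, and their layers in degrees
$\le0$ are those of $N$ and $N'$, respectively. For a word with $S_\ell=L_i$,
the exponents of $N$ and $N'$ differ by $\be_\ell$. Thus $H\not\simeq H'$.

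Using a word with $S_1=L_i$ and \eqref{eq:shift}, we see that $\D M$ is the head
of $\D M'\otimes\D L_i$. By adjunction there is a nonzero morphism
$\D M'\to\D M\otimes L_i$. By Proposition~\ref{prop:R}\,(iv), the composition
$$\D M'\otimes N'\longrightarrow\D M\otimes L_i\otimes N'
\longrightarrow\D M\otimes N$$
is nonzero. Its image has $H'$ as a quotient, which proves the first assertion.

Write $H=V(\ba)$. The module $\D M\otimes N$ is a quotient of $P(\ba)$, and
$N\otimes\D M$ is a submodule of the product in the opposite order. Suppose that
$\de(\D M,N)=0$. Then these two modules are isomorphic. By
Theorem~\ref{thm:PBW}\,(ii), $H$ is both the head and the socle of
$\D M\otimes N$, and it occurs only once. Hence $\D M\otimes N$ is simple,
contrary to the first assertion.
\end{proof}

\subsection{The separation theorem}

\begin{prop}\label{prop:step}
Let $\cM$ be a subset of $\Irr^{\ge0}(\DD)$. There is a datum $\DD'$ in the
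orbit of $\DD$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\cM\subset\Irr^{\ge0}(\DD')$ and
$\Irr^{\le0}(\DD)\subset\Irr^{\le0}(\DD')$.
\item For any $N\in\Irr^{\le0}(\DD)\setminus\Irr^{\le-1}(\DD')$, there are
$i\in J$ and $M\in\cM$ such that, with respect to $\DD'$, the module $M$ ends
with $i$ and $N$ begins with $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a longest reduced word $(i_1,\dots,i_r)$ such that
$\cM\subset\Irr^{\ge0}(\DD')$ for
$\DD'=\DD\sigma_{i_1}\cdots\sigma_{i_r}=\{L'_j\}_{j\in J}$. Complete it to a
reduced word for $w_0$. By Theorem~\ref{thm:PBW}\,(iv), the sequence attached to
$\DD'$ and $(i_{r+1},\dots,i_{r+\ell})$ is $S'_k=S_{k+r}$. With respect to this
sequence, every $N\in\Irr^{\le0}(\DD)$ is supported in $k\le\ell-r$. This gives
(a).

Let $N$ be as in (b). By Lemma~\ref{lem:ends}\,(ii), it begins with some $i$
with respect to $\DD'$. Let $k\in[1,\ell]$ be the index with
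$$s_{i_{r+1}}\cdots s_{i_{r+k-1}}\alpha_{i_{r+k}}=\alpha_i,$$
so that $S'_k=L'_i$. Proposition~\ref{prop:key} with $M'=\one$ gives
$\de(\D S'_k,N)>0$. If $k>\ell-r$, this contradicts Theorem~\ref{thm:PBW}\,(i)
and Proposition~\ref{prop:R}\,(ii). Hence $k+r\le\ell$, and
$s_{i_1}\cdots s_{i_r}\alpha_i=\beta_{k+r}$ is a positive root.

It follows that $(i_1,\dots,i_r,i)$ is reduced. By the maximality of $r$, some
$M\in\cM$ does not belong to $\Irr^{\ge0}(\DD'\sigma_i)$. By
Lemma~\ref{lem:ends}\,(i), it ends with $i$.
\end{proof}

We can now prove the converse of \eqref{eq:unmixed}. For the rest of this
section, fix a complete datum $\DD_0$.

\begin{theorem}\label{thm:sep}
Let $\cM$ and $\cN$ be finite sets of simple modules such that
$\de(\D^kM,N)=0$ for all $M\in\cM$, $N\in\cN$ and $k\ge1$. Then there is a datum
$\DD$ in the orbit of $\DD_0$ such that
$$\cM\subset\Irr^{\ge0}(\DD)\quad\text{and}\quad\cN\subset\Irr^{\le-1}(\DD).$$
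\end{theorem}

\begin{proof}
By Theorem~\ref{thm:PBW}\,(iv), reflecting along a reduced word for $w_0$ lowers
the degrees of all layers by one. Applying the inverse operation often enough,
we find $\DD$ in the orbit with $\cM\subset\Irr^{\ge0}(\DD)$. Then
$\cN\subset\Irr^{\le m}(\DD)$ for some $m\ge-1$.

Assume that $m\ge0$, and take $\DD'$ as in Proposition~\ref{prop:step}. For
$M\in\cM$ and $N\in\cN$, we have $\D^{-m}N\in\Irr^{\le0}(\DD)$ and
$$\de(\D M,\D^{-m}N)=\de(\D^{m+1}M,N)=0.$$
Propositions~\ref{prop:step}\,(b) and \ref{prop:key} therefore force
$\D^{-m}N\in\Irr^{\le-1}(\DD')$. Thus $\cM\subset\Irr^{\ge0}(\DD')$ and
$\cN\subset\Irr^{\le m-1}(\DD')$. We conclude by induction on $m$.
\end{proof}

\begin{corollary}\label{cor:range}
For a finite set $\cM$ of simple modules and $n\ge1$, the following are
equivalent.
\begin{enumerate}[\rm(a)]
\item $\de(\D^kM,N)=0$ for all $M,N\in\cM$ and $k>n$.
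\item $\cM\subset\Irr^{\ge0}(\DD)\cap\Irr^{\le n-1}(\DD)$ for some complete
datum $\DD$.
\end{enumerate}
The datum in {\rm(b)} can be taken in the orbit of $\DD_0$. In particular, a
simple module $M$ belongs to $\Irr^0(\DD)$ for some complete $\DD$ if and only
if $\de(\D^kM,M)=0$ for all $k\ge2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sep} and \eqref{eq:unmixed} to $\cM$ and
$\cN=\D^{-n}\cM$.
\end{proof}

\subsection{Root modules}

\begin{theorem}\label{thm:root}
Let $\cM$ be a set of pairwise non-isomorphic simple modules satisfying the
following conditions for all $M,N\in\cM$:
\begin{enumerate}[\rm(a)]
\item $\D M\otimes M$ has length two,
\item $\de(\D^kM,N)=0$ for $k\ge1$, unless $k=1$ and $M=N$.
\end{enumerate}
Then $\cM$ is contained in a datum in the orbit of $\DD_0$. In particular, this
holds for every root module and for every strong duality datum.
\end{theorem}

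\begin{proof}
We may assume that $\cM$ is finite, since the conclusion bounds the size of
every finite subset by $|J|$. By Corollary~\ref{cor:range}, we have
$\cM\subset\Irr^0(\DD)$ for some $\DD$ in the orbit. Take
$\DD'=\{L'_j\}_{j\in J}$ as in Proposition~\ref{prop:step}. Then
$\cM\subset\Irr^0(\DD')$.

Let $N\in\cM$. It is nontrivial by (a), so $N\notin\Irr^{\le-1}(\DD')$. Hence
there are $i\in J$ and $M\in\cM$ with
$$M\simeq M'\hc L'_i,\quad N\simeq L'_i\hc N'\qquad
\bigl(M'\in\Irr^{\ge0}(\DD'),\ N'\in\Irr^{\le0}(\DD')\bigr).$$
Proposition~\ref{prop:key} and (b) imply $M=N$. By (a), the only composition
factors of $\D N\otimes N$ are $\one$ and the nontrivial module $\D N\hc N$.
Proposition~\ref{prop:key} now gives $\D M'\hc N'\simeq\one$. Comparing layers,
we obtain $N'\simeq\one$, that is, $N\simeq L'_i$.

The last assertion follows from Proposition~\ref{prop:R}\,(iii).
\end{proof}

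No condition was imposed on $\de(M,N)$. Hence allowing arbitrary symmetric
generalized Cartan matrices in the definition of a strong datum gives nothing
new: the matrix is always a principal submatrix of $\mathsf C$.

\subsection{The braid group}

Let $B$ be the Artin group of type $\mathsf C$, with generators $\sigma_i$, and
let $B^+$ be its positive monoid. For $i\ne j$, let $\sigma_{ij}$ be the word
$\sigma_i\sigma_j$ if $c_{ij}=0$, and $\sigma_i\sigma_j\sigma_i$ if $c_{ij}=-1$.
The braid relations for reflections are announced in \cite{KKOP24}. We need the
following more precise statement.

\begin{lemma}\label{lem:braid}
For a complete datum $\DD$ and $i\ne j$, we have
$$\Irr^{\ge0}(\DD\sigma_{ij})
=\Irr^{\ge0}(\DD\sigma_i)\cap\Irr^{\ge0}(\DD\sigma_j)
\quad\text{and}\quad\DD\sigma_{ij}=\DD\sigma_{ji}.$$
\end{lemma}

\begin{proof}
Let $p$ be the length of $\sigma_{ij}$. Take two reduced words for $w_0$ which
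differ by this braid move in their first $p$ letters. They have the same $S_k$
for $p<k\le\ell$. Hence, for $V(\ba)\in\Irr^{\ge0}(\DD)$, the condition
$a_1=\dots=a_p=0$ is the same for both words. Thus
$\Irr^{\ge0}(\DD\sigma_{ij})=\Irr^{\ge0}(\DD\sigma_{ji})$, and this set is
contained in the intersection.

For either word, the modules $V(\bb)$ with $\bb$ supported in $[1,p]$ are the
images of the simple $R$-modules of weight in $\Z\alpha_i+\Z\alpha_j$. Let
$M\in\Irr^{\ge0}(\DD)\setminus\Irr^{\ge0}(\DD\sigma_{ij})$. Then
$M\simeq M_+\hc\F_\DD(V)$, where $M_+\in\Irr^{\ge0}(\DD\sigma_{ij})$ and $V$ is
such a simple $R$-module, of nonzero weight. The module $V$ is a quotient of
$V'\circ L(k)$ with $V'$ simple and $k\in\{i,j\}$. Using the word which starts
with $k$, we see that $M$ ends with $k$. This proves the first equality.

Next, the set $\Irr^{\ge0}(\DD)$ determines the members of $\DD$. Indeed, by
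\eqref{eq:unmixed}, Lemma~\ref{lem:ends}\,(ii) and Proposition~\ref{prop:key},
the set $\Irr^{\le-1}(\DD)$ consists exactly of the simple $N$ with
$\de(\D^kM,N)=0$ for all $M\in\Irr^{\ge0}(\DD)$ and $k\ge1$. So $\Irr^0(\DD)$ is
determined. The $L_k$ are the nontrivial members of $\Irr^0(\DD)$ which are not
quotients of a product of two nontrivial members.

Therefore $\DD\sigma_{ij}$ and $\DD\sigma_{ji}$ agree up to labelling. By
\eqref{eq:refl} and Proposition~\ref{prop:R}\,(v), the reflection at $i$
replaces the functions $E_k=\La^\infty(L_k,\,\cdot\,)$ by $E_k-c_{ik}E_i$. These
substitutions satisfy the braid relations. Distinct members of a datum have
distinct functions, since $\La^\infty(L_k,L_l)=-c_{kl}$ by \cite{KKOP24}. Hence
the labellings agree.
\end{proof}

Thus $B$ acts from the right on the complete data.

\begin{theorem}\label{thm:torsor}
The map $b\mapsto\DD_0b$ is a bijection from $B$ to the set of complete duality
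data of $\CC^0$, regarded as sets of isomorphism classes of modules.
\end{theorem}

\begin{proof}
Every complete datum has $|J|$ members, so the map is surjective by
Theorem~\ref{thm:root}.

For the injectivity we use the usual Garside argument (compare \cite{BT}). We
claim that, for any complete $\DD$ and $b\in B^+$,
\begin{equation}\label{eq:prefix}
\Irr^{\ge0}(\DD b)\subset\Irr^{\ge0}(\DD\sigma_j)\quad\text{implies}\quad
b\in\sigma_jB^+.
\end{equation}
We argue by induction on the length of $b$. We have $b\ne1$, because
$L_j\notin\Irr^{\ge0}(\DD\sigma_j)$. Write $b=\sigma_ib_1$. We may assume that
$i\ne j$. Reflections decrease $\Irr^{\ge0}$, so Lemma~\ref{lem:braid} gives
$\Irr^{\ge0}(\DD b)\subset\Irr^{\ge0}(\DD\sigma_{ij})$. The induction hypothesis
for $\DD\sigma_i$ yields $b_1=\sigma_jb_2$ with $b_2\in B^+$. If $c_{ij}=-1$,
the induction hypothesis for $\DD\sigma_i\sigma_j$ also yields
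$b_2\in\sigma_iB^+$. In both cases $b\in\sigma_{ij}B^+\subset\sigma_jB^+$.

Applying \eqref{eq:prefix} repeatedly, we see that
$\Irr^{\ge0}(\DD b)\subset\Irr^{\ge0}(\DD b')$ implies $b\in b'B^+$ for
$b,b'\in B^+$. Now let $b,b'\in B$ give the same set of modules. Choose $c\in B$
with $cb,cb'\in B^+$, and take $\DD=\DD_0c^{-1}$. Then each of $cb$ and $cb'$ is
a left divisor of the other in $B^+$. Hence $b=b'$.
\end{proof}

Let $\Aut(\mathsf C)$ be the group of diagram automorphisms. By the theorem,
$\widetilde B=B\rtimes\Aut(\mathsf C)$ acts simply transitively on the complete
data indexed by $J$ with Cartan matrix $\mathsf C$.

\begin{corollary}\label{cor:aut}
There is a homomorphism from the group of isomorphism classes of linear monoidal
autoequivalences of $\CC^0$ to $\widetilde B$. Its kernel consists of the
autoequivalences which fix every simple module up to isomorphism.
\end{corollary}

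\begin{proof}
An autoequivalence $\Psi$ preserves duals, and lengths and heads of tensor
products. By Proposition~\ref{prop:R}\,(iii), the family $\Psi(\DD_0)$ satisfies
the hypotheses of Theorem~\ref{thm:root}, so it is a complete datum. Its Cartan
matrix is $\mathsf C$, since $c_{ij}=-1$ exactly when $L_i\otimes L_j$ is not
simple. Write $\Psi(\DD_0)=\DD_0b_\Psi$.

By \eqref{eq:refl}, $\Psi$ commutes with the action of $\widetilde B$. Hence
$\Psi\mapsto b_\Psi$ is a homomorphism. If $b_\Psi=1$, then $\Psi$ fixes all
members of all complete data. It then fixes every $S_k$ by
Theorem~\ref{thm:PBW}\,(iv), and hence every $V(\ba)$. The converse is clear.
\end{proof}

\section{Khovanov-Lauda-Rouquier algebras and cluster monomials}

\subsection{Tropical points}

Let $\mathcal A$ be a skew-symmetric cluster algebra of geometric type. A seed
$t$ has variables $x_{1;t},\dots,x_{m;t}$, of which the first $n$ are mutable.
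By a cluster variable we mean a mutable one. Let $\widetilde B_t$ be the
$m\times n$ exchange matrix of $t$, with principal part $B_t$ and columns
$b_{k;t}$. We make two assumptions.
\begin{enumerate}[(A)]
\item There are compatible rational skew forms $\La_t$ on $\RR^m$ in the sense
of \cite{BZ}, normalized by $\La_t(h,b_{k;t})=-2h_k$ for $h\in\RR^m$ and
$k\le n$.
\item There is a green-to-red sequence.
\end{enumerate}

For $t'=\mu_kt$ and $\epsilon=\pm1$, let $E_\epsilon$ be the involution of
$\RR^m$ which fixes $e_i$ for $i\ne k$ and sends $e_k$ to
$-e_k+[\epsilon b_{k;t}]_+$. For both signs, $E_\epsilon$ carries $\La_t$ to
$\La_{t'}$ and $\widetilde B_t\RR^n$ to $\widetilde B_{t'}\RR^n$. A
\emph{tropical point} is a family $g=(g^t)_t$ of vectors in $\RR^m$ such that
\begin{equation}\label{eq:trop}
g^{t'}=E_\epsilon g^t\qquad\text{whenever $t'=\mu_kt$ and $\epsilon g^t_k\ge0$.}
\end{equation}
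Each chart $g\mapsto g^t$ identifies the set $\TT$ of tropical points with
$\RR^m$. Put
$$C_t=\{g\,;\ g^t_k\ge0\ (k\le n)\},\qquad\Sigma=\bigcup_tC_t,\qquad
\FF=\{g\,;\ g^t_k=0\ (k\le n)\}.$$
Thus $\Sigma$ is the support of the $g$-vector fan. The subspace $\FF$ and the
translations by it do not depend on $t$. The image of $E_+-E_-$ is
$\RR b_{k;t}$, so the spaces $\RR^m/\widetilde B_t\RR^n$ are canonically
identified with one space $\mathsf W$. We obtain a map
$\wt\colon\TT\to\mathsf W$ which is linear in every chart.

We use the following known facts. \emph{Freezing} $x_{k;t}$ means deleting the
$k$-th column of $\widetilde B_t$.

\begin{prop}\label{prop:cl}
Let $t$ be a seed and $x$ a cluster variable.
\begin{enumerate}[\rm(i)]
\item {\rm(\cite{DWZ,LS})} There is a point $g_x\in\TT$ such that
$x=\sum_{v\in N}c_v\,x_t^{\,g_x^t+\widetilde B_tv}$, where $c_v>0$ and
$N=N(x,t)$ is a finite subset of $\Z_{\ge0}^n$ containing $0$.
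\item {\rm(\cite{Mu,Qin17})} There is a seed $t^+$ whose cluster variables
$x_k^+$ satisfy $g^t_{x_k^+}\in-e_k+\FF$, and
$C_{t^+}=\{g\,;\ g^t_k\le0\ (k\le n)\}$. Every seed is of the form $t^+$.
Assumption {\rm(B)} is preserved by freezing.
\item {\rm(\cite[\S3]{Qin24})} The sum of the terms in {\rm(i)} with $v_k=0$ is
a cluster monomial of the algebra obtained by freezing $x_{k;t}$, up to a
Laurent monomial in the frozen variables of that algebra.
\end{enumerate}
\end{prop}

Replacing all $\widetilde B_t$ by $-\widetilde B_t$ does not change the cluster
variables. Hence (iii) also holds for the sum of the terms in which $v_k$ is
maximal.

For $g\in\TT$, consider the numbers $\La_t(e_i,g^t)$. Under mutation at $k$,
they are unchanged for $i\ne k$. Since $\La_t(b_{k;t},g^t)=2g^t_k$, we also have
$$\La_t(e_k,g^t)+\La_{t'}(e_k,g^{t'})
=\max_{\epsilon=\pm1}\La_t\bigl([\epsilon b_{k;t}]_+,g^t\bigr).$$
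These are the exchange relations in the max-plus semifield. Thus, for a cluster
variable $x=x_{i;s}$, the function $\phi_x(g)=\La_s(e_i,g^s)$ is the
tropicalization of the Laurent expansion of $x$ in any seed $t$:
\begin{equation}\label{eq:phi}
\phi_x(g)=\max_{v\in N(x,t)}\La_t\bigl(g_x^t+\widetilde B_tv,\,g^t\bigr)
=\La_t(g_x^t,g^t)+2\max_{v\in N(x,t)}\sum_{k\le n}v_kg^t_k .
\end{equation}
This is the tropical invariant of \cite{Cao}. By \eqref{eq:phi}, it is convex
and piecewise linear in every chart, and it is additive under translations by
$\FF$. It is linear on each cone $C_{t^+}$, and hence on each $C_t$.

\subsection{Minimal points}

Let $\cX$ be a finite set of cluster variables containing a cluster. We write
$h\preceq_\cX g$ if
$$\wt h=\wt g\quad\text{and}\quad\phi_x(h)\le\phi_x(g)\ \text{ for all }x\in\cX.$$
If $\cX$ is the cluster of $t$, this means
$h^t\in g^t+\widetilde B_t\RR^n_{\ge0}$, which is the dominance order at $t$. In
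particular, the map
$$\Phi=\bigl(\wt,(\phi_x)_{x\in\cX}\bigr)\colon\TT\longrightarrow
\mathsf W\times\RR^\cX$$
is injective. We call $g$ \emph{$\cX$-minimal} if $h\preceq_\cX g$ implies
$h=g$. This property is preserved when $\cX$ is enlarged.

\begin{lemma}\label{lem:easy}
If $\cX$ contains the clusters of $t$ and $t^+$, then every point of $C_{t^+}$
is $\cX$-minimal.
\end{lemma}

\begin{proof}
Write $x_k=x_{k;t}$ and $g^t_{x_k^+}=-e_k+f_k$. By \eqref{eq:phi}, the function
$$h\longmapsto\phi_{x_k}(h)+\phi_{x_k^+}(h)-\La_t(f_k,h^t)$$
is non-negative and vanishes on $C_{t^+}$. Its last term depends only on
$\wt h$. Hence $h\preceq_\cX g\in C_{t^+}$ implies $\phi_{x_k}(h)=\phi_{x_k}(g)$
for all $k\le n$, and so $h=g$.
\end{proof}

Order $\mathsf W\times\RR^\cX$ by $(w,y)\le(w',y')$ if $w=w'$ and $y_x\le y'_x$
for all $x$. By \eqref{eq:phi},
$$K=\{p\in\mathsf W\times\RR^\cX\,;\ \Phi(g)\le p\text{ for some }g\in\TT\}$$
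is the projection of a convex polyhedral cone, and so is itself such a cone. Its
minimal elements are the images of the $\cX$-minimal points.

We call a linear form $\lambda(w,y)=\mu(w)+\sum_xc_xy_x$ \emph{admissible} if
all $c_x$ are positive and $\lambda\ge0$ on $K$. In this case we set
$Z_\lambda=\{g\in\TT\,;\ \lambda(\Phi(g))=0\}$.

\begin{lemma}\label{lem:faces}\hfill
\begin{enumerate}[\rm(i)]
\item We have $\Phi(Z_\lambda)=K\cap\ker\lambda$. There are finitely many sets
$Z_\lambda$, and their union is the set of $\cX$-minimal points.
\item If $g,h\in Z_\lambda$, then the sum of $g$ and $h$ is the same in all
charts and belongs to $Z_\lambda$. Moreover, $g^t_kh^t_k\ge0$ for all $t$ and
$k\le n$.
\item Let $g_0,g_1$ be $\cX$-minimal, and put
$p_\tau=(1-\tau)\Phi(g_0)+\tau\Phi(g_1)$. There is a continuous path
$(r_\tau)_{0\le\tau\le1}$ of minimal elements of $K$ from $\Phi(g_0)$ to
$\Phi(g_1)$ such that $r_\tau\le p_\tau$.
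\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements of the face $K\cap\ker\lambda$ are minimal, because the $c_x$
are positive. This gives the equality and the finiteness. Conversely, let $p$ be
minimal in $K$. The polyhedral cone $K-\RR_{\ge0}p$ is disjoint from the compact
simplex $\{(0,y)\,;\ y_x\le0,\ \sum_x y_x=-1\}$. A linear form which is
non-negative on the cone and negative on the simplex is admissible, and it
vanishes at $p$.

(ii) Let $u$ be the sum in some chart. By convexity,
$\Phi(u)\le\Phi(g)+\Phi(h)$. Since $\lambda(\Phi(u))\ge0$, equality holds. So
$u\in Z_\lambda$, and $u$ does not depend on the chart because $\Phi$ is
injective. If $g^t_kh^t_k<0$, then \eqref{eq:trop} would fail to be additive on
$g^t,h^t$, by a nonzero multiple of $b_{k;t}\ne0$.

(iii) This is a standard argument in multi-objective linear programming. By (i),
an admissible form exists. Hence $K_\tau=\{p\in K\,;\ p\le p_\tau\}$ is a
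nonempty polytope. It is given by a fixed system of linear inequalities whose
right-hand side varies linearly, so it depends continuously on $\tau$ in the
Hausdorff metric. Let $r_\tau$ be the unique point of $K_\tau$ minimizing the
strictly convex function $\sum_x\exp(y_x)$. It is a minimal element of $K$, and
it depends continuously on $\tau$. Finally, $K_0=\{p_0\}$ and $K_1=\{p_1\}$.
\end{proof}

\begin{theorem}\label{thm:min}
A point $g\in\TT$ belongs to $\Sigma$ if and only if it is $\cX$-minimal for
some finite set $\cX$.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:easy}. We prove that it is
sufficient by induction on $n$, the case $n=0$ being trivial.

\smallskip\noindent
\emph{Step 1. If $Z_\lambda$ meets $\Sigma\setminus\FF$, then
$Z_\lambda\subset\Sigma$.}

Suppose that $Z_\lambda$ contains a point of $C_t$ whose $k$-th coordinate is
positive, where $k\le n$. Let $u\in\TT$ be given by $u^t=e_k$. The function
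$\lambda\circ\Phi$ is linear and non-negative on $C_t$, so $u\in Z_\lambda$.

Let $\mathcal A'$ be obtained by freezing $x_{k;t}$. It satisfies (A) and (B),
and the chart $t$ identifies its set of tropical points with $\TT$. Denote its
weight map by $\wt'$. Then $\wt$ factors through $\wt'$.

Let $x\in\cX$ and $h\in\TT$, and form $h+cu$ in the chart $t$. For $c\gg0$, the
maximum in \eqref{eq:phi} at $h+cu$ is attained among the $v$ for which $v_k$ is
maximal. By Proposition~\ref{prop:cl}\,(iii) and the remark following it, the
corresponding terms of $x$ add up to $x_t^{\,f}\prod_yy^{a_y}$. Here $y$ runs
over a cluster of $\mathcal A'$, $a_y\ge0$, and $f$ is supported on the frozen
indices of $\mathcal A'$. Therefore
\begin{equation}\label{eq:limit}
\phi_x(h+cu)=c\,\phi_x(u)+\La_t(f,h^t)+\sum_ya_y\phi_y(h)\qquad(c\gg0).
\end{equation}
The middle term depends only on $\wt'h$. Let $\cX'$ be the union of these
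clusters of $\mathcal A'$ over all $x\in\cX$.

Now let $g\in Z_\lambda$, and suppose that $h\preceq_{\cX'}g$ with respect to
$\mathcal A'$. By \eqref{eq:limit}, we have $h+cu\preceq_\cX g+cu$ for $c\gg0$.
The point $g+cu$ belongs to $Z_\lambda$ by Lemma~\ref{lem:faces}\,(ii), so it is
$\cX$-minimal. Hence $h=g$, and $g$ is $\cX'$-minimal.

By the induction hypothesis, there is a seed $s$, obtained from $t$ without
mutating at $k$, such that $g^s_j\ge0$ for all $j\le n$ with $j\ne k$. Since
$u^s=e_k$, Lemma~\ref{lem:faces}\,(ii) also gives $g^s_k\ge0$. Thus $g\in C_s$.

\smallskip\noindent
\emph{Step 2. Let $\eta$ be a function of the form $\mu\circ\wt$ or
$\mu\circ\wt+\phi_x$, where $\mu$ is linear and $x\in\cX$. Assume that $\eta$
vanishes on $\FF$. Then every $\cX$-minimal point $g_1$ with $\eta(g_1)<0$
belongs to $\Sigma$.}

In some chart $t$, the function $\eta$ is linear and nonzero. So it is negative
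at a point $g_0$ with $g_0^t=\pm e_j$ for some $j\le n$. This point lies in
$C_t\cup C_{t^+}$. By Lemma~\ref{lem:easy}, we can enlarge $\cX$ so that $g_0$
is $\cX$-minimal.

Take the path $r_\tau=\Phi(g_\tau)$ of Lemma~\ref{lem:faces}\,(iii). Since
$r_\tau\le p_\tau$, we have
$$\eta(g_\tau)\le(1-\tau)\eta(g_0)+\tau\eta(g_1)<0,$$
and hence $g_\tau\notin\FF$. The interval $[0,1]$ is covered by the finitely
many closed sets $\{\tau\,;\ g_\tau\in Z_\lambda\}$. By Step 1, each of them is
contained in $A=\{\tau\,;\ g_\tau\in\Sigma\}$ or in its complement. Therefore
$A$ is open and closed. It contains $0$, and so it contains $1$.

\smallskip\noindent
\emph{Step 3. Every $\cX$-minimal point $g$ belongs to $\Sigma$.}

We may assume that $g\notin\FF$. Note that
$\mathsf W/\wt(\FF)\simeq\RR^n/B_t\RR^n$.

Assume first that $B_t$ is invertible. Then $\wt\colon\FF\to\mathsf W$ is an
isomorphism. Let $\rho$ be its inverse. The point $\rho(\wt g)$ differs from $g$
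and has the same weight. By the minimality of $g$, there is $x\in\cX$ with
$\phi_x(g)<\phi_x(\rho(\wt g))$. Step 2 applies to
$\eta=\phi_x-\phi_x\circ\rho\circ\wt$.

Assume next that $B_t$ is not invertible. Choose a nonzero linear form $\mu$ on
$\mathsf W$ which vanishes on $\wt(\FF)$. If $\mu(\wt g)\ne0$, Step 2 applies to
one of $\pm\mu\circ\wt$. Suppose that $\mu(\wt g)=0$, and choose $\lambda$ with
$g\in Z_\lambda$. The cone $K$ is finitely generated, and $\mu$ is negative on
some generator. Hence there is a largest $c\ge0$ such that
$\lambda'=\lambda+c\mu$ is non-negative on $K$, and $\lambda'$ vanishes on a
generator where $\mu<0$. The form $\lambda'$ is admissible. The set
$Z_{\lambda'}$ contains $g$ and a point $g'$ with $\mu(\wt g')<0$. Step 2 gives
$g'\in\Sigma\setminus\FF$, and then Step 1 gives $g\in\Sigma$.
\end{proof}

\subsection{Simple modules}

Let $R$ be a symmetric Khovanov-Lauda-Rouquier algebra of Kac--Moody type over a
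field of characteristic zero, and let $w$ be an element of its Weyl group. By
\cite{KKKO18}, the category $\mathcal C_w\subset R\gmod$ is a monoidal
categorification of the cluster algebra $\mathbb C[N(w)]$ of \cite{GLS}. We
consider modules up to grade shift, and we identify cluster monomials with the
corresponding real simple modules. A \emph{frozen module} is a convolution
product of frozen variables. For simple modules $M$ and $N$, let $\La(M,N)$ be
the degree of the $R$-matrix $M\circ N\to N\circ M$.

Assumption (A) holds with $\La_t(e_i,e_j)=\La(x_{i;t},x_{j;t})$ by
\cite{KKKO18}, and (B) holds by \cite{GLS,Qin17}. The weights of the variables
of a seed span a space of dimension $m-n$, and the exchange relations are
homogeneous. This identifies $\mathsf W$ with that space.

\begin{prop}[\cite{KK19}]\label{prop:KK}
There is an injective map $M\mapsto g(M)$ from the simple modules in
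$\mathcal C_w$ to the integral points of $\TT$ with the following properties.
\begin{enumerate}[\rm(i)]
\item It preserves weights and sends cluster monomials to their $g$-vectors.
\item If $C$ is frozen, then $M\circ C$ is simple and $g(M\circ C)=g(M)+g(C)$.
Every integral point has the form $g(M)-g(C)$.
\item We have $\La(X,M)=\phi_X(g(M))$ for every cluster variable $X$.
\end{enumerate}
\end{prop}

\begin{theorem}\label{thm:simple}
For a simple module $M$ in $\mathcal C_w$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $M$ is a cluster monomial.
\item There is a finite set $\cX$ of cluster variables with the following
property. Let $k\ge1$, let $C$ be frozen, and let $N\in\mathcal C_w$ be a simple
module of the same weight as $M^{\circ k}\circ C$. If
\begin{equation}\label{eq:test}
\La(X,N)\le k\La(X,M)+\La(X,C)\qquad\text{for all }X\in\cX,
\end{equation}
then $N\simeq M^{\circ k}\circ C$.
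\end{enumerate}
\end{theorem}

\begin{proof}
We may always enlarge $\cX$ so that it contains a cluster. By
Proposition~\ref{prop:KK}, the hypotheses on $N$ then say that
$g(N)\preceq_\cX kg(M)+g(C)$.

Assume (a), with $g(M)\in C_{t^+}$, and choose $\cX$ as in Lemma~\ref{lem:easy}.
Then $g(N)=kg(M)+g(C)$. This is the $g$-vector of the cluster monomial
$M^{\circ k}\circ C$, and (b) follows.

Assume (b), and suppose that $g(M)$ is not $\cX$-minimal. In any chart, the set
$\{h\,;\ h\preceq_\cX g(M)\}$ is a rational polyhedron. So it contains a
rational point $h\ne g(M)$. By Proposition~\ref{prop:KK}\,(ii), there are
$k\ge1$, a frozen module $C$ and simple modules $N,N'$ such that
$$g(N)=kh+g(C),\qquad g(N')=kg(M)+g(C).$$
Both modules satisfy the hypotheses of (b). Hence $N\simeq N'$, a contradiction.

Thus $g(M)$ is $\cX$-minimal, and Theorem~\ref{thm:min} gives $g(M)\in C_t$ for
some $t$. By Proposition~\ref{prop:KK}, the module $M\circ C$ is a monomial in
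the variables of $t$ for some frozen $C$. The class of $M$ lies in the cluster
algebra, so its Laurent expansion in $t$ is polynomial in the frozen variables.
Therefore $M$ itself is a monomial in the variables of $t$.
\end{proof}

For $R$ of type $\mathsf C$, we have $\mathcal C_{w_0}=R\gmod$, and $\F_\DD$
preserves the invariant $\La$ by \cite{KKOP24}. Theorem~\ref{thm:simple}
therefore also characterizes the cluster monomials in $\Irr^0(\DD)$, for every
complete datum $\DD$ of every quantum affine algebra.

\end{document}
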